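\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\net}{\mathcal N}
\newcommand{\Cost}{\mathit{Cost}}
\newcommand{\rate}{\mathit{rate}}
\newcommand{\Opt}{\mathit{OptCost}}
\newcommand{\Bud}{\mathit{Budget}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Up}{\mathit{Up}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\qi}{q_{\mathit{init}}}
\newcommand{\qf}{q_{\mathit{fin}}}
\newcommand{\emb}{\sqsubseteq}

\begin{document}

\title{\bf Computing Exact Coverability Budgets in Priced Timed Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study timed Petri nets in which firing a transition and storing a token both
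incur costs. For a single cost, Abdulla and Mayr proved that the infimum of the
costs of reaching a control-state is computable. We show that, for any number of
costs, the exact set of budgets within which the control-state can be reached is
a computable finite union of rational polyhedra. In particular, it is decidable
whether a cost-optimal run exists. The associated decision problems are
$\mathbf F_{\omega^{\omega^\omega}}$-complete, like coverability without costs.
For convex storage costs with positive rates the infimum can still be
approximated, but comparing it with a threshold is undecidable already in the
quadratic case.
\end{abstract}

\section{Introduction}
\noindent
In a timed Petri net every token has a real-valued age, and every arc restricts
the ages of the tokens that may use it. Coverability is decidable for this model
\cite{AN01}. Haddad, Schmitz and Schnoebelen \cite{HSS12} showed that it is
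complete for the fast-growing class $\mathbf F_{\omega^{\omega^\omega}}$.

Prices have mostly been studied for timed automata, where the number of clocks is
fixed. There, optimal reachability is PSPACE-complete \cite{BBBR07}. With several
costs, one asks whether some run meets a vector of bounds. This problem is
decidable \cite{LR08} and again PSPACE-complete \cite{FSSW18}. Sufficiently
general non-linear prices lead to undecidability \cite{BKT16}.

Abdulla and Mayr combined the two models into \emph{priced timed Petri nets}
(PTPN), first in discrete time \cite{AM09} and then in continuous time
\cite{AM11,AM13}. Their main theorem says that the infimum of the costs of
reaching a control-state is computable. To our knowledge it has not been
strengthened since. It leaves four questions.
\begin{itemize}
\item The algorithm has no known complexity bound.
\item It works with limits of computations, so it does not tell whether the
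infimum is attained.
\item It treats one cost. The conclusion of \cite{AM11} remarks that the
threshold problem extends to several costs. However, storing a vector of remaining
costs in that abstraction only tests the integer corner points one at a time. A
net that must divide one time unit between storage rates $(2,0)$ and $(0,2)$
meets the budget $(1,1)$, although neither corner point does.
\item Non-linear storage costs are posed as an open question.
\end{itemize}

{\bf\noindent Our contribution.}
For a PTPN with any number of costs, we compute the set of all budgets that some
computation meets (Theorem~\ref{thm:main}). It is a finite union of rational
polyhedra, and we determine exactly which of its boundary points belong to it.
This yields the infimum, the Pareto frontier, and a decision procedure for the
existence of an optimal computation. The algorithm matches the lower bound for
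unpriced nets, so the decision problems, including the Cost-Threshold problem of
\cite{AM11}, are $\mathbf F_{\omega^{\omega^\omega}}$-complete.

The theorem allows storage rates that are positive step functions of the age. For
general convex storage costs we answer the open question in
Theorem~\ref{thm:nonlinear}. If the rates are positive, the optimal cost can be
approximated to any precision, but its exact comparison with a threshold is
undecidable. If a nonzero rate may start at zero, even approximation is
impossible.

{\bf\noindent Outline of Used Techniques.}
Section~\ref{sec:nets} defines the model. In Section~\ref{sec:profiles} we fold
the cost of a computation onto one unit of time. Deforming time then produces
exactly the strictly positive averages of finitely many integer vectors. This is a
form of the corner-point argument of \cite{BBBR07,AM11}. Convex combinations of
corner points are used for timed automata in \cite{FSSW18}.

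We then shorten a computation by exchanging its tail for a smaller one. The usual
subword embedding does not suffice for this. It misaligns the costs of the past
with those of the future, and a budget without slack tolerates no error. Our main
new tool is the \emph{balanced embedding} of Section~\ref{sec:balanced}, in which
every misalignment is accompanied by its opposite. A deformation of time makes
the two cancel (Section~\ref{sec:tails}). Balanced embeddings obey the same kind
of length bound as Higman's ordering. Our proof of this adapts the decomposition
into residuals from \cite{SS11,HSS12}.

Section~\ref{sec:main} proves the main result, using a lemma on a single unit of
time that is shown in Section~\ref{sec:round}. We take three ideas from
\cite{AM11}: cutting a computation where it has few costly tokens, generalizing
the Valk--Jantzen construction \cite{VJ85}, and reducing to counter machines with
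one zero test \cite{Rei08}. For these machines we use the Ackermannian bound of
Guttenberg, Czerwi\'nski and Lasota \cite{GCL25}. Section~\ref{sec:nonlinear}
treats non-linear costs. Three auxiliary lemmas are proved in the appendix.

\section{Priced Timed Petri Nets}\label{sec:nets}

\paragraph{Preliminaries}
Vectors are compared componentwise. We write $|v|$ for the sum of the entries of
$v$, and $v_I$ for its restriction to a set $I$ of coordinates. For a finite set
$S\subseteq\R^d$, let $\mix(S)$ be the set of convex combinations of $S$ in which
every coefficient is positive. This is the relative interior of the convex hull
$\conv(S)$. A \emph{rational polyhedron} is given by finitely many linear
inequalities with integer coefficients, each of which may be strict. In sizes,
numbers are counted in unary; at our level of complexity this makes no difference.

\paragraph{Nets}
A PTPN $\net$ with $d$ costs has finite sets $Q$ of control-states, $P\ne\emptyset$
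of places and $T$ of transitions, and two distinguished states $\qi,\qf\in Q$. A
transition has a source state, a target state, and finite multisets of input, read
and output arcs. An arc is a pair $(p,J)$ of a place and an interval. Intervals
have bounds in $\N\cup\{\infty\}$, and each end may be open or closed. The net also
specifies an integer $c\ge1$ that is at least as large as every finite bound.

Every transition $t$ has a firing cost $\Cost(t)\in\N^d$. Storage rates are given
by $\rate:P\times\{0,\dots,c\}\to\N^d$, subject to the following condition.
\begin{itemize}
\item[(U)] For each place $p$ and coordinate $i$, the numbers
$\rate(p,0)_i,\dots,\rate(p,c)_i$ are all zero or all positive.
\end{itemize}
The model of \cite{AM11} is the case where $d=1$ and $\rate(p,j)$ does not depend
on $j$. A place is \emph{free} if its rates are zero, and is a \emph{cost place}
otherwise. We speak of free tokens and cost tokens accordingly.

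\paragraph{Computations}
A configuration consists of a control-state and a finite multiset of tokens
$(p,x)$ with $p\in P$ and age $x\in\R_{\ge0}$. A \emph{delay} adds the same amount
to all ages. To \emph{fire} a transition from its source state, one chooses distinct
tokens for its input and read arcs, each on the place of its arc and with an age in
its interval. The tokens chosen for input arcs are removed. Each output arc $(p,J)$
creates a token on $p$ with an arbitrary age in $J$, and the control moves to the
target state. A \emph{computation} is a finite sequence of delays and firings. It is
\emph{successful} if it leads from $(\qi,\emptyset)$ to the control-state $\qf$.

\paragraph{Costs and Budgets}
A token $(p,x)$ costs $\rate(p,\min(\lfloor x\rfloor,c))$ per time unit. The cost
$\Cost(\pi)\in\R^d$ of a computation $\pi$ is the sum of its firing and storage
costs. Our object of study is
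\[
\Bud(\net)=\{b\in\R^d\mid \Cost(\pi)\le b\text{ for a successful }\pi\}.
\]
For $d=1$, its infimum is the optimal cost $\Opt$. The Cost-Threshold problem asks
whether $\Opt\le b$, that is, whether $b$ lies in the closure of $\Bud(\net)$.

\paragraph{Fast-Growing Functions}
We follow \cite{Sch14,Sch16}. The Hardy functions are $H^0(n)=n$,
$H^{\alpha+1}(n)=H^\alpha(n+1)$ and $H^\lambda(n)=H^{\lambda(n)}(n)$, with the
standard fundamental sequences, and $F_\alpha=H^{\omega^\alpha}$. The norm
$\|\alpha\|$ is the largest coefficient occurring hereditarily in the Cantor normal
form of $\alpha$. Each $H^\alpha$ is monotone, and
\begin{equation}\label{eq:hardy}
\alpha\le\alpha',\ \|\alpha\|\le n\ \Longrightarrow\ H^\alpha(n)\le H^{\alpha'}(n).
\end{equation}
Put $\Omega=\omega^{\omega^\omega}$ and $G_j=F_{\omega^{\omega^j}}$, so that
$F_\Omega(n)=G_{n+1}(n)$. The class $\mathbf F_\Omega$ contains all problems
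solvable in time $F_\Omega(p(n))$ with $p$ primitive recursive.

We call a function $B(k,n)$ \emph{tame} if there is a constant $e\ge1$ with
\[
B(k,n)\le G_{k+e}(\max(n,k+e))\quad\text{for all }k,n.
\]
By \eqref{eq:hardy}, primitive recursive functions and fixed iterates of $F_\omega$
are tame. If $B$ and $B'$ are tame then so is $B(k,B'(k,n))$, because
$G_j(G_j(n))\le G_{j+1}(n)$ for $n\ge j\ge1$. The next lemma is a variant of the
length function theorem of \cite{Sch14}. Its proof is in Appendix A.

\begin{lemma}\label{lem:descent}
Let $n\ge j\ge1$, and let $\alpha_0>\dots>\alpha_L$ be ordinals below
$\omega^{\omega^{\omega^j}}$ with $\|\alpha_i\|<G_j^i(n)$ for all $i$, where $G_j^i$
is the $i$-th iterate. Then $G_j^L(n)\le G_{j+1}(n)$.
\end{lemma}

\section{Warps and Cost Profiles}\label{sec:profiles}
\noindent
We place a computation $\pi$ on a time axis, starting at time $0$. A token of age
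$x$ at time $t$ has the \emph{birth date} $t-x$. The \emph{dates} of $\pi$ are its
birth dates, its firing times and its end time. The \emph{phase} of a real number is
its fractional part, and the phase of a token is that of its birth date.

A \emph{warp} is an increasing bijection $h:\R\to\R$ with $h(0)=0$ and
$h(x+1)=h(x)+1$. The differences $x-y$ and $h(x)-h(y)$ compare in the same way with
every integer. So applying $h$ to all dates of $\pi$ gives another computation,
which we call a warp of $\pi$.

Let $r(t)\in\N^d$ be the total storage rate at time $t$, taken after all firings at
that time. We put $r(t)=0$ from the end time on. If $C$ is the total firing cost,
the \emph{profile} of $\pi$ is
\[
f(\theta)=C+\sum_{i\in\N}r(i+\theta),\qquad\theta\in[0,1).
\]
This is a right-continuous step function whose steps are at phases of dates, and
$\Cost(\pi)=\int_0^1f$. Let $\Val(\pi)\subseteq\N^d$ be its finite set of values.

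\begin{lemma}\label{lem:warp}
Partition $[0,1)$ into finitely many intervals $[x,y)$ on which $f$ is constant. For
any positive weights of sum $1$ on these intervals, the weighted average of $f$ is
the cost of a warp of $\pi$. In particular, the costs of the warps of $\pi$ are
exactly the points of $\mix(\Val(\pi))$.
\end{lemma}
\begin{IEEEproof}
The warp by $h$ has the profile $f\circ h^{-1}$, and $h$ can give the intervals any
positive lengths of sum $1$.
\end{IEEEproof}

We need two facts about convex sets, which are proved in Appendix B. The first says
that a few values can compensate for a small weight on all the others.

\begin{lemma}\label{lem:anchors}
Let $S\subseteq\R^d$ be finite and $x\in\mix(S)$. There is $S_0\subseteq S$ with at
most $2d+2$ elements such that $x\in\mix(S_0)\subseteq\mix(S)$ and, for every
$y\in\conv(S)$ and all sufficiently small $\varepsilon>0$,
\[
x\in\varepsilon y+(1-\varepsilon)\conv(S_0).
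\]
\end{lemma}

The second says that a budget without slack bounds all values.

\begin{lemma}\label{lem:tight}
Let $S\subseteq\N^d$ be finite and $b\in\N^d\cap\mix(S)$. Suppose that $b$ is the
only point $y\in\conv(S)$ with $y\le b$. Then the elements of $S$ are bounded by a
primitive recursive function of $d$ and $|b|$.
\end{lemma}

\section{Balanced Embeddings}\label{sec:balanced}
\noindent
This section is purely combinatorial. Fix $k\ge1$ and a finite set $\Gamma$ of
\emph{labels}. A \emph{strip} is a word $\gamma_0a_1\gamma_1\cdots a_l\gamma_l$ with
$l\ge0$, $\gamma_i\in\Gamma$ and $a_i\in\N^k$. Later the vectors will describe tokens
at points in time, and the labels will describe costs in the gaps between them.

\begin{definition}\label{def:balanced}
For strips $u=\gamma_0a_1\cdots a_l\gamma_l$ and
$u'=\gamma'_0a'_1\cdots a'_{l'}\gamma'_{l'}$ we write $u\emb u'$ if there are indices
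$0=\varphi(0)<\varphi(1)<\dots<\varphi(l+1)=l'+1$ such that
\begin{enumerate}
\item $a_i\le a'_{\varphi(i)}$ for $1\le i\le l$, and
\item the relation
$\{(\gamma_i,\gamma'_j)\mid 0\le i\le l,\ \varphi(i)\le j<\varphi(i+1)\}$
is symmetric.
\end{enumerate}
\end{definition}

For example, omitting zero vectors, we have
$\gamma\delta\emb\gamma\delta\gamma\delta$ but $\gamma\not\emb\gamma\delta$ for
distinct labels $\gamma,\delta$. We will not need $\emb$ to be transitive. A union of
symmetric relations is symmetric, so
\begin{equation}\label{eq:concat}
u_1\emb u_1',\ a\le a',\ u_2\emb u_2'\ \Longrightarrow\ u_1au_2\emb u_1'a'u_2'.
\end{equation}

A \emph{signature} is a tuple $s=(\chi,v,u_1,\dots,u_m)$. Here $\chi$ is a
\emph{skeleton} from a fixed finite set, $v$ is a vector of natural numbers, and the
$u_j$ are strips. The dimension of $v$ and the number $m\ge0$ are determined by $\chi$.
We write $s\emb s'$ if $\chi=\chi'$, $v\le v'$ and $u_j\emb u_j'$ for all $j$. The
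size $|s|$ is the total length of the strips plus the sum of all numerical entries.
The space of signatures is \emph{bounded by $n$} if $k$, $|\Gamma|$, the number of
skeletons, the dimensions of the vectors $v$ and the numbers $m$ are at most $n$. A
sequence $s_1,s_2,\dots$ is \emph{bad} if $s_i\not\emb s_j$ whenever $i<j$.

\begin{theorem}\label{thm:length}
For every tame $B$ there is a tame $B'$ with the following property. Let
$s_1,\dots,s_L$ be a bad sequence in a space bounded by $n$. Let
$n=n_0<n_1<\dots<n_L$ satisfy $|s_i|\le n_i\le B(k,n_{i-1})$. Then $n_L\le B'(k,n)$.
\end{theorem}
\begin{IEEEproof}
We cover the signatures that may still occur by a finite object whose ordinal rank
decreases at every step. For vectors, let $\emb$ mean $\le$.

\emph{Atoms.}
A \emph{box} $D$ is a subset of $\N^k$, or of $\N$, obtained by fixing some
coordinates. Its dimension is the number of remaining coordinates. For $a\in D$, let
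$D/a$ be the set of boxes obtained by fixing one more coordinate $i$ to a value below
$a_i$. They have smaller dimension and cover $\{a'\in D\mid a\not\le a'\}$.

For $\emptyset\ne\Delta\subseteq\Gamma$ and a finite set $\mathcal D$ of boxes, let
$\langle\Delta,\mathcal D\rangle$ denote the strips whose set of labels is exactly
$\Delta$ and whose vectors lie in $\bigcup\mathcal D$. Boxes and expressions
$\langle\Delta,\mathcal D\rangle$ are called \emph{atoms}. With $\oplus$ denoting the
natural sum, their weights are
\[
w(D)=\dim D,\quad
w\langle\Delta,\mathcal D\rangle=
k+\Bigl(|\Delta|\oplus\bigoplus_{D\in\mathcal D}\omega^{\dim D}\Bigr).
\]
All weights are below $\omega^{k+1}$.

\emph{Claim.} Given an atom $A$ and $x\in A$, one can compute in primitive recursive
time finitely many concatenations of atoms lighter than $A$ that cover
$\{x'\in A\mid x\not\emb x'\}$.

For a box, take $A/x$. Now let $A=\langle\Delta,\mathcal D\rangle$ and
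$x=\gamma_0a_1\cdots a_l\gamma_l$. If $A=\langle\{\delta\},\emptyset\rangle$, then $x$
is its only element and there is nothing to cover. Otherwise let $z$ be a word listing
$\Delta$, and put
\[
y=z\,a_1\,z\,a_2\cdots a_l\,z .
\]
Say that a label matches only itself, and that a vector $a$ is matched by every
$a'\ge a$. If a subsequence of $x'\in A$ matches $y$ letter by letter, then
$x\emb x'$: the relation in Definition~\ref{def:balanced} is $\Delta\times\Delta$.

So let $x\not\emb x'$. Matching $y$ greedily from the left gives
\[
x'=x_1y_1'x_2y_2'\cdots y_{r-1}'x_r ,
\]
where $r$ is at most the length of $y$, the $y'_j$ are letters, and no letter of $x_j$
matches the $j$-th letter $y_j$ of $y$. Split off the first and the last letter of
$x_j$ if they are vectors. What remains of $x_j$, if anything, is a strip. If $y_j$ is
a label, this strip lies in some $\langle\Delta',\mathcal D\rangle$ with
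$\Delta'\subsetneq\Delta$. If $y_j$ is a vector, choose $D\in\mathcal D$ containing it.
Then the strip lies in some
$\langle\Delta',(\mathcal D\setminus\{D\})\cup D/y_j\rangle$ with
$\Delta'\subseteq\Delta$. Every other letter of $x'$ lies in a box of $\mathcal D$ or
in an atom $\langle\{\delta\},\emptyset\rangle$. All these atoms are lighter than $A$,
and their number is at most four times the length of $y$. This proves the claim.

\emph{Covers.}
A \emph{pattern} consists of a skeleton, a box for each coordinate of $v$, and, for
each strip, a concatenation in which strip atoms and boxes alternate. It denotes a set
of signatures. Its rank is $\bigoplus_A\omega^{w(A)}$, summed over all occurrences of
atoms. The rank of a finite set $\mathcal C$ of patterns is
\[
\bigoplus_{\Pi\in\mathcal C}\omega^{\mathrm{rank}(\Pi)}<\omega^{\omega^{\omega^{k+1}}}.
\]
We construct sets $\mathcal C_i$ covering every $s$ such that $s_j\not\emb s$ for all
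$j\le i$. The set $\mathcal C_0$ has one pattern for each skeleton and each choice of
label sets for the strips, with unrestricted boxes.

Given $\mathcal C_{i-1}$, some pattern $\Pi$ in it contains $s_i$, because the
sequence is bad. Factorize $s_i$ along the atoms of $\Pi$. Let $s\in\Pi$ with
$s_i\not\emb s$, and factorize it likewise. By \eqref{eq:concat}, the factors $x$ of
$s_i$ and $x'$ of $s$ satisfy $x\not\emb x'$ at some atom. We therefore replace $\Pi$
by all patterns that arise from it by replacing one atom as in the claim. Each has a
smaller rank than $\Pi$. So the resulting set $\mathcal C_i$ has a smaller rank than
$\mathcal C_{i-1}$.

\emph{The bound.}
Let $m_i$ be the least number exceeding $n_i$, the size of $\mathcal C_i$ and the norm
of its rank. Then $m_0$ is primitive recursively bounded in $n$, and $m_i$ is bounded
by a tame function of $(k,m_{i-1})$. Hence there is a constant $e\ge1$, depending only
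on $B$, such that $m_i\le G_j^i(m)$ for $j=k+e$ and $m=\max(m_0,j)$.
Lemma~\ref{lem:descent} gives $n_L\le G_{j+1}(m)$, which is a tame bound.
\end{IEEEproof}

A \emph{code} of a signature is a word over a finite alphabet, formed as follows. It
starts with $\chi$ and continues with the strips, separated by a delimiter. Each
vector in a strip is written as any list of unit vectors with that sum. Finally, for
each $i$, exactly $v_i$ copies of a letter $\#_i$ are inserted anywhere after $\chi$.

\begin{lemma}\label{lem:regular}
Given signatures $s_1,\dots,s_i$, one can construct in primitive recursive time a
finite automaton that accepts a code of $s$ iff $s_j\not\emb s$ for all $j$.
\end{lemma}
\begin{IEEEproof}
A nondeterministic automaton checks $s_j\emb s$ by guessing the indices $\varphi$. It
stores its position in $s_j$ and the pairs of labels met in the current strip. It also
stores the current vector and $v$, with entries truncated at $|s_j|$. Now complement
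these automata and intersect them.
\end{IEEEproof}

\section{Replacing the Tail of a Computation}\label{sec:tails}
\noindent
In this section and in Section~\ref{sec:round} we fix a net $\net$, a budget
$b\in\N^d$ and a set $I\subseteq\{1,\dots,d\}$. A successful computation is
\emph{feasible} if its cost is at most $b$, and is strictly below $b_i$ in every
coordinate $i\notin I$. We make three assumptions, which will be arranged in
Section~\ref{sec:main}.
\begin{itemize}
\item[(A1)] All firing costs are zero.
\item[(A2)] For every place, a loop at $\qf$ removes a token of any age from it.
\item[(A3)] A feasible computation exists, but none would exist if $I$ were replaced
by a proper subset.
\end{itemize}

\begin{lemma}\label{lem:M}
There is a number $M$, primitive recursive in $d$ and $|b|$, such that the profile $f$
of every feasible computation satisfies $|f(\theta)_I|\le M$ for all $\theta$.
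\end{lemma}
\begin{IEEEproof}
Let $\pi$ be feasible with cost $x$. By (A3), $x_I=b_I$. Suppose that some
$y\in\conv(\Val(\pi))$ has $y_I\le b_I$ and $y_I\ne b_I$. By Lemma~\ref{lem:warp},
$(1-\varepsilon)x+\varepsilon y$ is the cost of a warp of $\pi$. For small
$\varepsilon>0$ this contradicts (A3). So Lemma~\ref{lem:tight} applies to the
restriction of $\Val(\pi)$ to $I$.
\end{IEEEproof}

\paragraph{Tails}
A \emph{tail with $R$ rounds} is a computation that starts in any configuration at
time $0$ and ends in the control-state $\qf$ at time $R\in\N$, such that
\begin{itemize}
\item no firing time and no birth date is an integer, and
\item at most $|b|$ cost tokens are present at each integer time.
\end{itemize}
Its \emph{phases} are those of its firing times and birth dates. Its size $|\sigma|$ is
the total number of its rounds, firings and initial tokens. The suffix of a tail from
an integer time, shifted to start at $0$, is again a tail. A \emph{solution} is a
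feasible computation that is a tail.

\begin{lemma}\label{lem:exists}
A solution exists.
\end{lemma}
\begin{IEEEproof}
Take a feasible computation and remove all tokens at its end, using (A2). Its profile
satisfies $\int_0^1|f|\le|b|$. So there is $\theta$ with $|f(\theta)|\le|b|$ that is
not the phase of a date. Postpone the computation by $1-\theta$, and wait at its end
until the next integer time. Both delays cost nothing, since no tokens are present. By
(U), a cost token present at an integer time contributes at least $1$ to
$|f(\theta)|$.
\end{IEEEproof}

\paragraph{Copies}
The \emph{colour} of an initial token $(p,x)$ of a tail is
$(p,\min(\lceil x\rceil,c+1))$. There are
\[
k=|P|(c+1)
\]
colours. Two initial tokens with the same phase and colour either have the same age or
are both older than $c$. In both cases they satisfy the same arcs and have the same
rate at all times.

A \emph{copy} of a tail $\sigma$ is obtained by warping it, exchanging initial tokens
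for others of the same phase and colour, and adding initial free tokens that are never
used. The last two operations do not change the profile. They give the following
\emph{extension property}. Suppose that a configuration has the initial control-state
of $\sigma$ and no token of integer age. Suppose also that the initial tokens of
$\sigma$ correspond to distinct tokens of this configuration, with the same phases and
colours, and that these include all its cost tokens. Then a copy of $\sigma$ with the
same profile starts there.

\paragraph{Signatures of Tails}
Let $\sigma$ be a tail whose profile $g$ satisfies $|g(\theta)_I|\le M$ everywhere. To
\emph{mark} it, we choose a finite \emph{grid} in $(0,1)$ that contains all its phases.
We also choose at most $|b|+2d+2$ grid points as \emph{anchors}, including the phases of
all initial cost tokens. The size of a marked tail also counts its grid points.

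Let $\theta_1<\dots<\theta_l$ be the grid, and put $\theta_0=0$. Take the labels
$\Gamma=\{y\in\N^I\mid |y|\le M\}$ and form the strip
$\gamma_0a_1\cdots a_l\gamma_l$. Here $\gamma_i=g(\theta_i)_I$, and $a_i\in\N^k$ counts
the initial free tokens of phase $\theta_i$ by colour. The signature $\sig(\sigma)$ has
the following parts.
\begin{itemize}
\item The skeleton gives the initial control-state and, for each anchor in order, the
multiset of colours of the initial cost tokens with that phase.
\item The vector $v$ lists $a_i$ and the full value $g(\theta_i)\in\N^d$ for each anchor
$\theta_i$.
\item The strips are the pieces that remain when the vectors at the anchors are deleted.
\end{itemize}
Warping a marked tail together with its grid does not change its signature. Let $n$ be
a number, primitive recursive in the size of $\net$ and $b$, that bounds this size, the
number $M$ and the space of signatures. Then $|\sig(\sigma)|$ is primitive recursively
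bounded in $n+|\sigma|$.

\begin{lemma}\label{lem:replace}
Let $\pi$ be a solution whose suffix from the integer time $i$ is a copy of a tail
$\sigma$. Then $\sigma$ can be marked, using only its phases and at most $2d+2$ further
grid points, so that the following holds. For every marked tail $\sigma'$ with
$\sig(\sigma')\emb\sig(\sigma)$, some solution consists of $i$ rounds followed by a
copy of $\sigma'$.
\end{lemma}
\begin{IEEEproof}
After warping $\sigma$, we may assume that the copy arises from it without a further
warp. Let $f$ and $g$ be the profiles of $\pi$ and $\sigma$. Since $g\le f$,
Lemma~\ref{lem:M} allows us to mark $\sigma$. Apply Lemma~\ref{lem:anchors} to
$\Val(\pi)$ and $x=\Cost(\pi)$. For each $u\in S_0$ choose $\theta_u\in(0,1)$ with
$f(\theta_u)=u$. The anchors are these points and the phases of the initial cost tokens.
The grid consists of the anchors and all phases of $\sigma$.

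Let $\sig(\sigma')\emb\sig(\sigma)$. The indices in Definition~\ref{def:balanced} give an
increasing map from the grid of $\sigma'$ into that of $\sigma$, which sends the $j$-th
anchor to the $j$-th anchor. We extend it to a warp and apply this warp to $\sigma'$.
Now the initial tokens of $\sigma'$ are among those of $\sigma$, up to phase and colour.
The two tails have the same initial cost tokens and the same initial control-state. By
the extension property, the first $i$ rounds of $\pi$ can be continued by a copy of
$\sigma'$. Call the result $\pi'$. It is successful and is a tail. Its profile is
$f'=f-g+g'$, where $g'$ is the profile of $\sigma'$. The embedding gives two facts:
\begin{enumerate}
\item $f'(\theta_u)\le u$ for all $u\in S_0$.
\item The relation $E=\{(g'(\theta)_I,g(\theta)_I)\mid\theta\in[0,1)\}$ is symmetric.
\end{enumerate}

Partition $[0,1)$ into finitely many intervals $J$ on which $f$, $g$ and $g'$ are
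constant. Choose weights $\nu_J>0$ so that, for each pair in $E$, the intervals on which
it occurs have total weight $1/|E|$. Put
\[
y=\sum_J\nu_Jf(J),\qquad z=\sum_J\nu_J\bigl(g'(J)-g(J)\bigr).
\]
The symmetry of $E$ gives $z_I=0$. For small $\varepsilon>0$, Lemma~\ref{lem:anchors}
gives convex coefficients $\lambda_u$ with
$x=\varepsilon y+(1-\varepsilon)\sum_{u\in S_0}\lambda_uu$. Give $J$ the positive weight
\[
\varepsilon\nu_J+(1-\varepsilon)\sum_{u:\,\theta_u\in J}\lambda_u .
\]
By Lemma~\ref{lem:warp}, some warp of $\pi'$ has the cost
\[
\varepsilon(y+z)+(1-\varepsilon)\sum_u\lambda_uf'(\theta_u)\ \le\ x+\varepsilon z .
\]
On $I$ the right-hand side equals $x_I\le b_I$. Outside $I$ it is strictly below $b$ if
$\varepsilon$ is small enough. So this warp is the required solution.
\end{IEEEproof}

\section{The Main Result}\label{sec:main}
\noindent
We derive the main theorem from a bound on the length of computations. That bound in
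turn uses a lemma from Section~\ref{sec:round}.

\begin{theorem}\label{thm:main}
There is a primitive recursive function $p$ such that the following holds for every
PTPN $\net$ with any number of costs.
\begin{enumerate}
\item $\Bud(\net)$ is a finite union of rational polyhedra, which can be computed in
time $F_\Omega(p(|\net|))$.
\item Every budget in $\Bud(\net)$ is met by a successful computation with at most
$F_\Omega(p(|\net|))$ firings.
\end{enumerate}
Moreover, each of the following problems is $\mathbf F_\Omega$-complete, where
$\Omega=\omega^{\omega^\omega}$: whether a rational vector lies in $\Bud(\net)$; whether
it lies in the closure of $\Bud(\net)$; and, for one cost, whether a cost-optimal
computation exists.
\end{theorem}

\begin{theorem}\label{thm:short}
There is a tame function $W$ with the following property. Let $\net$ and $b\in\N^d$ have
total size $n$, let $k=|P|(c+1)$, and let $\pi$ be successful with $\Cost(\pi)\le b$.
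Then there is a successful $\pi'$ such that
\begin{itemize}
\item its duration and its number of firings are at most $W(k,n)$,
\item $\Cost(\pi')\le b$, and
\item $\Cost(\pi')_i<b_i$ whenever $\Cost(\pi)_i<b_i$.
\end{itemize}
\end{theorem}

Note that the parameter $k$ depends neither on the number of costs nor on their values.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
For a finite nonempty set $S\subseteq\N^d$, put $\Up(S)=\mix(S)+\R_{\ge0}^d$. By
Lemma~\ref{lem:warp}, $\Bud(\net)$ is the union of the sets $\Up(\Val(\pi))$ over all
successful $\pi$. Membership of $x$ in $\Up(S)$ is expressed by
\[
\exists\lambda>0:\ \textstyle\sum_u\lambda_u=1\ \wedge\ \sum_u\lambda_uu\le x .
\]
Fourier--Motzkin elimination of $\lambda$ only forms nonnegative combinations of
inequalities. Hence it describes $\Up(S)$ by inequalities $a\cdot x\ge\beta$ and
$a\cdot x>\beta$ with $a\in\N^d$ and $\beta\in\mathbb Z$.

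We choose successful computations $\pi_1,\pi_2,\dots$ and sets $S_i\subseteq\Val(\pi_i)$
as follows. Suppose that the cost of some successful computation lies outside
$\Up(S_1)\cup\dots\cup\Up(S_i)$. For each $j\le i$ it violates an inequality of
$\Up(S_j)$. It therefore satisfies a system of constraints $a_j\cdot x<\beta_j$ or
$a_j\cdot x\le\beta_j$, where necessarily $\beta_j\ge0$. For $i=0$ we take the single
constraint $0\cdot x\le0$.

Reprice the net so that its $j$-th cost is $a_j\cdot\Cost$. This preserves (U) and does
not change $k$. Theorem~\ref{thm:short} gives a successful $\pi_{i+1}$ whose original
cost satisfies the same system. Its duration and number of firings are bounded by a tame
function of $k$ and the total size of $\net,S_1,\dots,S_i$. The entries of
$\Val(\pi_{i+1})$ then have such a bound too. Let $S_{i+1}$ be the subset given by
Lemma~\ref{lem:anchors} for $\Val(\pi_{i+1})$ and $\Cost(\pi_{i+1})$.

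Write each $S_i$, with repetitions, as a list of $2d+2$ vectors. View this list as the
vector of a signature without strips. The resulting sequence is bad. Indeed, let $j<i$
and suppose that the list for $S_j$ is entrywise at most that for $S_i$. Then
$\Cost(\pi_i)\in\mix(S_i)\subseteq\Up(S_j)$, contrary to the choice of $\pi_i$.

By Theorem~\ref{thm:length} the process stops, and the durations and numbers of firings
of all $\pi_i$ have a tame bound. Thus they are at most $L=F_\Omega(|\net|+k+e)$ for an
absolute constant $e$. When the process stops, $\Bud(\net)=\bigcup_i\Up(S_i)$, and
$\Up(S_i)\subseteq\Up(\Val(\pi_i))$. Warps preserve the number of firings, so
item~2 follows.

We have also shown that $\Bud(\net)$ is the union of $\Up(\Val(\pi))$ over all successful
$\pi$ with duration and number of firings at most $L$. These sets can be enumerated. If a
token is created with an age above $c+1$, subtracting an integer brings its age into
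$(c,c+1]$ without affecting arcs or costs. There are then at most $L'=(L+1)(|\net|+1)$
dates, all in $[-c-1,L]$. A warp turns them into multiples of $1/(L'+1)$ and preserves
$\Val(\pi)$. Enumerating these computations and eliminating $\lambda$ takes time
elementary in $L$. So does computing $L$, and an elementary function of $L$ is at most
$F_\Omega(p(|\net|))$ for a suitable $p$ \cite[Sections 4 and 5]{Sch16}. This proves
item~1.

The three decision problems can be answered from the polyhedra, so they are in
$\mathbf F_\Omega$. If all costs are zero and the given vector is $0$, each of them asks
whether $\qf$ is reachable. This is coverability for timed Petri nets, which is
$\mathbf F_\Omega$-hard \cite{HSS12,Sch16}.
\end{IEEEproof}

For a tail $\sigma$, let $\Ext(\sigma)$ be the set of marked tails that consist of one
round followed by a copy of $\sigma$. Lemma~\ref{lem:round} will show that every member
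of $\Ext(\sigma)$ is approximated, in the sense of $\emb$, by a member whose size is
tamely bounded in $n+|\sigma|$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:short}]
We first arrange (A1)--(A3). Let $C\le b$ be the total firing cost of $\pi$. Record the
firing costs paid so far in the control-state, up to $C$, and take $(\qf,C)$ as the final
state. Set all firing costs to zero and replace $b$ by $b-C$. Then add the loops of (A2).
A successful computation of the new net, cut at its first visit to the final state,
gives one of the old net that costs at most $C$ more. These changes preserve $k$. Finally,
choose $I$ minimal among the subsets of $\{i\mid\Cost(\pi)_i=b_i\}$ (for the original
costs) that admit a feasible computation. It suffices to find a solution of tame size. We
enlarge $n$ as in Section~\ref{sec:tails}.

By Lemma~\ref{lem:exists} there is a solution. Let $R$ be the least number of rounds of a
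solution. For $i=R,R-1,\dots,0$ we construct a tail $\sigma_i$ with $R-i$ rounds and a
solution $\pi_i$ that consists of $i$ rounds followed by a copy of $\sigma_i$.

Let $\pi_R$ be any solution with $R$ rounds. Let $\sigma_R$ be its last configuration
without the free tokens. Then $|\sigma_R|\le|b|$.

Given $\pi_i$ with $i\ge1$, let $\tau$ be its suffix from time $i-1$. This is a copy of
itself, so we can mark it by Lemma~\ref{lem:replace}. Then $\tau\in\Ext(\sigma_i)$.
Lemma~\ref{lem:round} gives $\tau'\in\Ext(\sigma_i)$ with $\sig(\tau')\emb\sig(\tau)$,
whose size is bounded by a tame function of $(k,n+|\sigma_i|)$. Let $\sigma_{i-1}$ be
$\tau'$ without its marks. Lemma~\ref{lem:replace} provides $\pi_{i-1}$.

Now mark each $\sigma_i$ afresh, by applying Lemma~\ref{lem:replace} to $\pi_i$ and
$\sigma_i$. Let $s_i$ be the resulting signature. Its size is primitive recursively
bounded in $n+|\sigma_i|$. If $s_j\emb s_i$ for some $j>i$, the lemma gives a solution
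with $i+(R-j)<R$ rounds, which is impossible. Hence $s_R,\dots,s_0$ is a bad sequence.

Apply Theorem~\ref{thm:length} with the partial sums of $n$ and the numbers
$|\sigma_i|+|s_i|+1$, taken in this order. It gives a tame bound on $|\sigma_0|$. The
solution $\pi_0$ is a copy of $\sigma_0$, so it has the same number of rounds and
firings.
\end{IEEEproof}

\section{Encoding One Round by a Counter Machine}\label{sec:round}
\noindent
We return to the setting of Section~\ref{sec:tails}. A \emph{counter machine} has a finite
control and counters over $\N$ that can be incremented and decremented. Only one of the
counters can be tested for zero. Transitions may print letters. A run is \emph{accepting}
if it leads from the initial to the final state, with all counters zero at both ends.

\begin{theorem}[\cite{GCL25}]\label{thm:gcl}
If a counter machine of size $m$ has an accepting run, then it has one of length at most
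$Z(m)$, where $Z$ is a fixed iterate of $F_\omega$.
\end{theorem}

This is a consequence of \cite[Theorem VI.4]{GCL25}, which states that sections of
reachability relations of vector addition systems with nested zero tests are approximable
in $\mathfrak F_\omega$. By the definition of approximability given there, such a section
is a finite union of sets $X_j$ with hybridlinear overapproximations $B_j+\N(F_j)$,
computable in Ackermannian time. For $x\in B_j$ and $w=\sum F_j$, the point $x+Nw$ lies in
$X_j$ for some $N$ that is at most Ackermannian in the sizes involved. So a nonempty
section has an element of Ackermannian size. Apply this to the final values of an
additional counter that counts the steps.

\begin{lemma}\label{lem:machine}
Given a tail $\sigma$, one can construct a counter machine, of size primitive recursive in
$n+|\sigma|$, with two properties.
\begin{enumerate}
\item For every $\tau\in\Ext(\sigma)$, some accepting run prints a code of $\sig(\tau)$.
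\item Every accepting run of length $L$ prints a code of $\sig(\tau)$ for some
$\tau\in\Ext(\sigma)$ with $|\tau|\le L+|\sigma|+1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The machine guesses the first round of $\tau$ while it sweeps through the grid from left
to right. Let $\psi_1<\dots<\psi_r$ be the phases of $\sigma$, and let $g$ be its profile.

\emph{Counters.}
A token that is present at some time in $[0,1]$ has a phase $\theta$ and a birth date
$\theta-\ell$ with $\ell\in\N$. Its age at time $t$ is $\ell+t-\theta$. The machine
represents this token during the \emph{whole} sweep, by one unit in a counter indexed by
\begin{itemize}
\item its place $p$ and its \emph{level} $\min(\ell,c+1)$;
\item whether it is \emph{initial} (present at time $0$, which requires $\ell\ge1$) and
whether it is \emph{final} (present at time $1$);
\item its \emph{status}: unborn, alive or dead;
\item its \emph{position}: early, now or late, according to whether $t<\theta$, $t=\theta$
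or $t>\theta$;
\item an \emph{epoch} between $0$ and $|b|+2d+2$.
\end{itemize}
From now on $\ell$ denotes the level. Associate with the token the number
$\ell-\frac12$, $\ell$ or $\ell+\frac12$, according to its position. Its true age lies in
the interval of an arc iff this number does. If so, and if the place agrees, we say that
the token \emph{fits} the arc. The same number determines the rate of an alive token. An
initial token has the colour $(p,\ell)$. At time $1$, a final token has the colour
$(p,\min(\ell+1,c+1))$.

The testable counter $z$ is kept equal to the number of tokens that are in position now,
or are alive on a place whose rate has a nonzero coordinate in $I$.

\emph{Control.}
The finite control stores a skeleton, the control-state of $\net$, the number of anchors
passed, and the number of points $\psi_j$ passed. The last number determines the current
value of $g$. The machine only operates on tokens whose epoch is the number of anchors
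passed. It performs a start step, then gap steps and point steps alternately, beginning
and ending with a gap step, and then an end step.

\emph{Start.}
Guess and print a skeleton. Create any number of early tokens of epoch $0$. The initial
ones are alive and the others are unborn.

\emph{Gap.}
Remove at most $M$ alive tokens that are early or late and have a nonzero rate in $I$,
remembering their indices. Test $z$ for zero, and put the tokens back. The control now
knows the total storage rate on $I$. Add the current value of $g_I$, check that the result
is a label, and print it.

\emph{Point.}
Guess whether this grid point is the next anchor, and whether it is the image of the next
$\psi_j$. Then do the following.
\begin{enumerate}
\item Move any number of tokens from early to now. Print the colours of the initial free
tokens among them. They form the next vector of the strip or, at an anchor, entries of $v$;
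at an anchor also print a delimiter. Check that the initial cost tokens moved are exactly
those that the skeleton prescribes, and that there are none outside anchors. Check that the
final tokens moved include, by their colours at time $1$, the initial tokens of $\sigma$ of
phase $\psi_j$, and no other cost tokens. If the point is not the image of a $\psi_j$, no
final cost token may be moved. These checks count only up to $|b|+|\sigma|$.
\item Fire any sequence of transitions of $\net$. For each firing, take distinct alive
tokens that fit the input and read arcs, and distinct unborn tokens that fit the output
arcs. The input tokens become dead, the read tokens are put back, and the output tokens
become alive.
\item Move any number of tokens from now to late.
\item At an anchor, move any number of tokens to the next epoch. As entries of $v$, print
the rate of each alive token moved, and print the current value of $g$ once.
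\end{enumerate}

\emph{End.}
Check that all anchors of the skeleton and all $\psi_j$ have been passed, and that the
control-state is the initial one of $\sigma$. Remove late tokens that are final and alive,
or non-final and dead. Then enter the final state.

\emph{Correctness.}
Given $\tau\in\Ext(\sigma)$, the machine can follow its first round, with one point step
for each grid point. The gap steps succeed because, by (U) and the bound on the profile of
a marked tail, at most $M$ tokens with a nonzero rate in $I$ are present in any gap. This
gives item~1.

Conversely, take an accepting run and follow the individual tokens through it. Assign
increasing times in $(0,1)$ to the point steps. Every token leaves the position early in
exactly one point step. The next zero test forces it to become late in that same step. Give
it the time $\theta$ of this step as its phase, and the birth date $\theta-\ell$. Its
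position is then correct throughout, so the firings form a valid round. By the end step,
the tokens present at time $1$ are exactly the final ones.

Warp $\sigma$ so that each $\psi_j$ goes to its guessed image. By the checks in the point
steps and the extension property, a copy of $\sigma$ can follow this round. The result
$\tau$, with the guessed grid and anchors, lies in $\Ext(\sigma)$. The zero tests ensure
that the printed labels are correct. A token left in an old epoch can never be removed, so
all tokens were moved at each anchor and the printed values there are correct too. Each
initial token, grid point and first-round firing of $\tau$ takes a step of the run. This
gives item~2.
\end{IEEEproof}

\begin{lemma}\label{lem:round}
There is a tame $B$ such that, for every tail $\sigma$ and every $\tau\in\Ext(\sigma)$,
some $\tau'\in\Ext(\sigma)$ satisfies $\sig(\tau')\emb\sig(\tau)$ and
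$|\tau'|\le B(k,n+|\sigma|)$.
\end{lemma}
\begin{IEEEproof}
We choose $\tau_1,\tau_2,\dots$ in $\Ext(\sigma)$. Suppose that $\tau_1,\dots,\tau_i$ have
been chosen and that some $\tau\in\Ext(\sigma)$ satisfies $\sig(\tau_j)\not\emb\sig(\tau)$
for all $j\le i$. Form the product of the machine of Lemma~\ref{lem:machine} with the
automaton of Lemma~\ref{lem:regular} for these signatures. It has an accepting run, and
hence a short one by Theorem~\ref{thm:gcl}. This run yields a marked tail $\tau_{i+1}$ with
the same property as $\tau$. Its size, and that of its signature, are bounded by a tame
function of $n+|\sigma|+\sum_{j\le i}|\tau_j|$.

The signatures form a bad sequence. By Theorem~\ref{thm:length} the process stops, and all
$|\tau_j|$ are bounded by a tame function of $(k,n+|\sigma|)$. When it stops, every
$\tau\in\Ext(\sigma)$ has some $j$ with $\sig(\tau_j)\emb\sig(\tau)$.
\end{IEEEproof}

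\section{Non-Linear Storage Costs}\label{sec:nonlinear}
\noindent
Let $d=1$. We now give each place $p$ a nondecreasing \emph{rate function}
$\rho_p:\R_{\ge0}\to\R_{\ge0}$ that is continuous at $0$. A token of age $x$ on $p$ costs
$\rho_p(x)$ per time unit. Storing a new token of age $0$ for $x$ time units thus has the
convex cost $\int_0^x\rho_p$. A place is free if its rate function is zero.

\begin{theorem}\label{thm:nonlinear}
\leavevmode
\begin{enumerate}
\item If every cost place has a computable rate function with $\rho_p(0)>0$, then $\Opt$
can be computed to any given precision.
\item Fix a rate function $\rho$ with $\rho(x)>\rho(0)$ for all $x>0$. It is undecidable
whether $\Opt\le\rho(0)$. This holds for nets with one cost place, of rate $\rho$, that
never carries more than one token.
\item Fix a nonzero rate function $\rho$ with $\rho(0)=0$. There is $\kappa>0$ such that no
algorithm distinguishes $\Opt=0$ from $\Opt\ge\kappa$. This holds for nets with two cost
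places, both of rate $\rho$.
\end{enumerate}
\end{theorem}

For instance, items 1 and 2 apply to the storage cost $x+x^2$, and items 2 and 3 apply to
$x^2$. Item 3 also applies to the rate that jumps from $0$ to $1$ at age $1$. So condition
(U) cannot be dropped from Theorem~\ref{thm:main}.

\begin{IEEEproof}
\emph{Item 1.}
Decide whether $\qf$ is reachable. If it is, find a successful computation with rational
dates and an upper bound $C$ on its cost. Let $\varepsilon>0$ be a rational lower bound on
$\rho_p(0)$ over the cost places. Choose an integer $A>c+1+C/\varepsilon$, and replace
$\rho_p(x)$ by $\rho_p(\min(x,A))$.

This does not change $\Opt$. For both sets of rates, it suffices to consider computations
of cost at most $C$. By monotonicity, we may also assume that they create tokens with ages
at most $c+1$. In such a computation no cost token reaches the age $A$.

Given $\eta>0$, compute positive rational step functions $r_p$ with
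$r_p\le\rho_p\le(1+\eta)r_p$. We take them constant beyond $A$, with steps at the multiples
of a common rational number. After scaling time and costs to integers, the rates $r_p$
satisfy (U). Theorem~\ref{thm:main} computes their optimal cost, which is within a factor
$1+\eta$ of $\Opt$.

\emph{Item 2.}
We use the method by which boundedness was shown undecidable for reset nets and lossy
counter machines \cite{DJS99,May03}. Let $\mathcal M$ be a deterministic two-counter machine
started with $x_1=x_2=0$. An instruction either increments a counter, or tests it for zero
and decrements it if it is positive. Halting is undecidable \cite{Min67}.

We first build a machine with resets in place of zero tests. It has two more counters,
\emph{fuel} and \emph{spent}, and works in cycles. A cycle starts at the first instruction of
$\mathcal M$, with some value $m$ in \emph{fuel} and all other counters zero. Initially
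$m=0$. Each simulated instruction takes one unit from \emph{fuel}. An increment puts this
unit on its counter $x_i$, and a test puts it on \emph{spent}. The positive branch of a test
also moves a unit from $x_i$ to \emph{spent}, and the zero branch resets $x_i$. The halting
state is a dead end. Before any instruction, the machine may end the cycle. It then resets
\emph{fuel}, moves any number of units from the other counters to \emph{fuel}, resets the
other counters, and increments \emph{fuel}.

A cycle raises $m$ by at most one. It does so only if every reset finds its counter at zero.
In that case it faithfully executes exactly $m$ instructions without reaching the halting
state. Hence the possible values of $m$ are unbounded iff $\mathcal M$ does not halt.

A net simulates this machine on free places. Units are tokens that are created and consumed
at age $0$. To reset a counter, the net waits for one time unit, measured by a timer token.
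It then enters a state with loops that exchange a token of age $1$ on any \emph{other}
counter for a token of age $0$. The old tokens of the reset counter now have age at least
$1$, and they have age at least $2$ after any later wait. So they are never used again. If we
count only the tokens created since the last reset of each counter, the net performs exactly
the runs of the reset machine.

At the start of a cycle, the net may instead create a timer token and a token on the cost
place, both of age $0$. A loop exchanges the cost token for a new one of age $0$ and consumes
a \emph{fuel} token of age below $1$. The net enters $\qf$ when the timer has age $1$. This
time unit is thus divided among at most $m+1$ cost tokens. One of them is stored for at least
$1/(m+1)$ time units, so the cost is at least
\[
\rho(0)+\int_0^{1/(m+1)}\bigl(\rho(x)-\rho(0)\bigr)\,dx>\rho(0).
\]
Dividing the time equally costs at most $\rho(1/(m+1))$. Therefore $\Opt\le\rho(0)$ iff $m$
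is unbounded, that is, iff $\mathcal M$ does not halt.

\emph{Item 3.}
Choose an integer $w$ with $\kappa=\int_0^w\rho>0$. Simulate $\mathcal M$ directly on two
places of rate $\rho$. Tokens are created at age $0$ and consumed at any age, and $\qf$ is
the halting state. The zero branch of a test on $x_i$ waits for $w$ time units, measured by a
free timer token. During the wait, a loop may exchange tokens of the other counter for tokens
of age $0$.

Taking the zero branch when $x_i>0$ costs at least $\kappa$. So $\Opt\ge\kappa$ if
$\mathcal M$ does not halt. If it halts, follow its run, letting time pass only in the waits.
Renew all tokens at intervals of at most $\varepsilon$, and at the end of each wait. The cost
is then at most a constant times $\rho(\varepsilon)$, so $\Opt=0$.
\end{IEEEproof}

\section{Conclusion and Extensions}
\noindent
The budgets within which a priced timed Petri net can reach a control-state form a computable
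finite union of rational polyhedra, for any number of costs. The complexity is that of
coverability without costs. Since the description is exact, every first-order question about
this set over $(\R,+,<)$ is decidable. In particular, one can compute the Pareto frontier and
determine which of its points are attained.

Two questions remain. First, our bounds are tight when the number of places and the constant
$c$ are part of the input. We have not determined the complexity when both are fixed. Second,
Theorem~\ref{thm:nonlinear} covers convex storage costs only. Concave costs such as
$\sqrt x$ are not treated here, except those whose rates are step functions as in
Theorem~\ref{thm:main}.

\section*{Appendix A. Proofs of Section~\ref{sec:nets}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:descent}]
Put $\gamma=\omega^{\omega^j}$, $n_i=G_j^i(n)$ and $\delta_i=\omega^\gamma\cdot(\alpha_i+1)$.
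The exponents of $\alpha_i$ are below $\gamma$, so
$\|\delta_i\|\le\max(j,\|\alpha_i\|+1)\le n_i$. We use the standard identity
$H^{\omega^\gamma\cdot\alpha+\omega^\gamma}=H^{\omega^\gamma\cdot\alpha}\circ F_\gamma$. Since
$\delta_{i+1}\le\omega^\gamma\cdot\alpha_i$, it gives, together with \eqref{eq:hardy},
\[
H^{\delta_i}(n_i)=H^{\omega^\gamma\cdot\alpha_i}(n_{i+1})\ge H^{\delta_{i+1}}(n_{i+1}).
\]
Hence $n_L\le H^{\delta_L}(n_L)\le H^{\delta_0}(n)$. Finally,
$\delta_0\le\omega^{\gamma\cdot2}<\omega^{\omega^{\omega^{j+1}}}$ and $\|\delta_0\|\le n$. So
$H^{\delta_0}(n)\le G_{j+1}(n)$ by \eqref{eq:hardy}.
\end{IEEEproof}

\section*{Appendix B. Proofs of Section~\ref{sec:profiles}}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:anchors}]
Let $S_1\subseteq S$ be an affine basis of the affine hull of $S$, and let $y_1$ be its
barycentre. As $x$ lies in the relative interior of $\conv(S)$, we have
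$x=\eta y_1+(1-\eta)z$ for some $0<\eta<1$ and $z\in\conv(S)$. By Carath\'eodory's theorem,
$z\in\mix(S_2)$ for some $S_2\subseteq S$ with at most $d+1$ elements. Put
$S_0=S_1\cup S_2$. Then $x\in\mix(S_0)$, and $\mix(S_0)$ is open in the affine hull of $S$.
It is therefore contained in $\mix(S)$, and it contains $(x-\varepsilon y)/(1-\varepsilon)$
for small $\varepsilon$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:tight}]
Fix $s\in S$, and take a minimal $V\subseteq S$ with $s\in V$ and $b\in\mix(V)$. Write
$b=\sum_{u\in V}\lambda_uu$ with positive convex coefficients.

The set $V$ is affinely independent. Otherwise take a nonzero affine dependency $\xi$, with
its sign chosen so that $\xi_s\ge0$. Adding a growing multiple of $\xi$ to $\lambda$
eventually makes a coefficient other than $\lambda_s$ vanish, which contradicts minimality.
So $V$ has at most $d+1$ elements, and $\lambda$ is the only representation of $b$.

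We bound the elements of $V$ one at a time. Suppose that those of a proper subset $V_0$,
initially empty, have been bounded. By uniqueness, $b\notin\conv(V_0)$. By the hypothesis of
the lemma, no point of $\conv(V_0)$ is then at most $b$. By separation there is $a\ge0$ with
$a\cdot u\ge a\cdot b+1$ for all $u\in V_0$. By Cramer's rule, $a$ can be chosen in $\N^d$ and
primitive recursively bounded in $d$, $|b|$ and the bound on $V_0$. Now
\[
a\cdot b=\sum_{u\in V}\lambda_u\,a\cdot u\ \ge\ (a\cdot b+1)\sum_{u\in V_0}\lambda_u .
\]
So the coefficients outside $V_0$ sum to at least $1/(a\cdot b+1)$. Hence some
$u\in V\setminus V_0$ has $\lambda_u\ge1/((d+1)(a\cdot b+1))$. Since $\lambda_uu\le b$, this
bounds $u$, and we add it to $V_0$. After at most $d+1$ steps all elements of $V$, including
$s$, are bounded.
\end{IEEEproof}

\end{document}
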